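\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{thinagain}{Theorem \ref{thm:thin}}

\newcommand{\CPbar}[1]{\#^{#1}\overline{\mathbb{CP}^2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\begin{document}
\title{Slicing degree bounds without surgery formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin bounded the invariants $V_s$ of a knot in terms of the homology class of a slice disk in a negative-definite $4$-manifold, and deduced that a Floer thin knot has slicing degree at least $4\tau$. We give short proofs of both results. The first comes from the non-negativity of one local multiplicity of a holomorphic triangle, and the second from a count of gradings. We use no correction terms, surgery formulas, link cobordism maps or classification of thin complexes.
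\end{abstract}
\maketitle

\section{Introduction}

One proposed way to detect an exotic $\CPbar{n}$ is to compare the disks bounded by two knots with a common surgery \cite{MP}. This leads one to ask which self-intersection numbers such disks can have. For a closed $4$-manifold $W$, write $W^\circ$ for the complement of an open ball. The following invariant is due to Nakamura \cite{Nak}, and we use the name given to it by Qin \cite{Qin}.

\begin{definition}
The {\em slicing degree} $sd_+(K)$ of a knot $K\subset S^3$ is the least $k\ge 0$ for which $K$ bounds a disk of self-intersection $-k$ in some $(\CPbar{n})^\circ$.
\end{definition}

Throughout, $W$ is a closed negative-definite $4$-manifold with $b_1(W)=0$ and $b_2(W)=n$. As in \cite{Qin}, homology classes are written in a basis $e_1,\dots,e_n$ of $H_2(W;\Z)/\mathrm{Tors}$ in which the intersection form is minus the identity. Our goal is the main Heegaard Floer obstruction of that paper.

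\begin{theorem}[Theorem 1.5 in \cite{Qin}]\label{thm:main}
Let $D\subset W^\circ$ be a disk of class $(a_1,\dots,a_n)$ with boundary $K$, and put $k=\sum a_i^2$. For all odd integers $\lambda_1,\dots,\lambda_n$,
$$
\sum_{i=1}^n\lambda_i^2-n\ \ge\ 8V_j(K),\qquad\text{where }\ j=\frac12\Big(k-\sum_{i=1}^n\lambda_ia_i\Big).
$$
\end{theorem}

The statement in \cite{Qin} also assumes $0\le\sum\lambda_ia_i\le k$, which our argument does not need. We also reprove the principal application.

\begin{theorem}[Theorem 1.6 in \cite{Qin}]\label{thm:thin}
Every Floer thin knot $K$ satisfies $sd_+(K)\ge 4\tau(K)$. Moreover, $sd_+(T_{2,2m+1})=4m$ for all $m\ge0$.
\end{theorem}

Here is the idea. Twice-punctured $W$ acts on $HF^-(S^3)=\F[U]$ as multiplication by $U^{(\sum\lambda_i^2-n)/8}$. Choose a handle decomposition whose last handle has cocore $D$. The triangles counted for that handle have non-negative multiplicity at the second basepoint of $K$. This says exactly that their outputs have Alexander grading at most $j$, which forces the exponent to be at least $V_j(K)$.

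There are two earlier routes to Theorem \ref{thm:main}. Qin applies the correction term inequality \cite[Theorem 9.6]{OSd} to the exterior of $D$, and evaluates the correction terms of $S^3_k(K)$ by the formula of Ni and Wu \cite{NW}. Sato \cite{Sato} had treated $W=\overline{\mathbb{CP}^2}$ in a similar way. The Ni--Wu formula depends on the mapping cone formula, which in turn depends on the large surgery theorem. Alternatively, the theorem follows quickly from Zemke's computation \cite[Theorem 1.7]{Zem}, which depends on the construction of the link Floer TQFT and on its grading formula. Our proof uses only the four facts about ordinary cobordism maps listed in Section \ref{sec:basic}. None of them mentions a knot, and they already underlie the earlier proofs. For Theorem \ref{thm:thin}, Qin computes all the $V_s$ from Petkova's classification of thin complexes \cite{Pet}; one could also use \cite[Theorem 1.1]{Zem} at $t=1$. We need only the gradings of the generators.

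The individual techniques are not new. Factoring a cobordism map through a $2$-handle attached along the knot goes back to Ozsv\'ath and Szab\'o's bound on $\tau$ \cite{OStau}, and was developed further in \cite{HR,MMP}. Those papers identify the $2$-handle map by means of a surgery theorem. Equation \eqref{eq:key} below is the standard identity from \cite[Section 4]{OSknot} (see \cite[Section 4]{HL} for general framings). We include a derivation, which compares two Maslov gradings in the manner of \cite{Zem}. The simplification is that the $2$-handle map never has to be identified: it is enough to know a subcomplex containing its image.

\medskip
{\bf Organization of the paper.} Section \ref{sec:basic} recalls the definitions and the facts that we quote. Section \ref{sec:lower} contains the two proofs.

{\bf Conventions.} Manifolds are smooth, connected and oriented, and disks are smooth and properly embedded. Floer homology is taken over $\F=\Z/2$, with $1\in HF^-(S^3)=\F[U]$ in degree $0$ and $\deg U=-2$.

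\section{Basic properties}\label{sec:basic}

\subsection{The invariants $V_s$}
Let $(\Sigma,\ba,\bb,w,z)$ be a doubly pointed Heegaard diagram for $K\subset S^3$ \cite{OSknot,Ras}. Either basepoint alone gives a diagram for $S^3$, so a generator $\x$ has two absolute Maslov gradings. Its Alexander grading is
$$
A(\x)=\tfrac12\big(\gr_w(\x)-\gr_z(\x)\big).
$$
Let $CF^-=CF^-(\Sigma,\ba,\bb,w)$, graded by $\gr_w$. For $s\in\Z$, let $A_s^-\subset CF^-$ be the subcomplex spanned by the elements $U^i\x$ with $i\ge0$ and $A(\x)-i\le s$. Then $V_s=V_s(K)$ is defined by
\begin{equation}\label{eq:V}
\operatorname{Im}\big(H_*(A_s^-)\to HF^-(S^3)\big)=U^{V_s}\,\F[U].
\end{equation}

This agrees with the definition in \cite{NW,Qin}. Indeed, the complexes used there are $A_s^+=CF^\infty/UA_s^-$ and $B^+=CF^\infty/U\,CF^-$. By \eqref{eq:V}, their towers are $\F[U^{\pm1}]/U^{V_s+1}\F[U]$ and $\F[U^{\pm1}]/U\F[U]$, so the projection between the towers is modeled on $U^{V_s}$.

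\subsection{Cobordism maps}
A spin$^c$ cobordism $(Z,\fs)$ between rational homology spheres induces a map $F_{Z,\fs}$ on $HF^-$ \cite{OStri}. If $Z$ is a single $2$-handle, represented by a pointed Heegaard triple $(\Sigma,\ba,\bg,\bb,w)$, this map is defined on chains by
\begin{equation}\label{eq:triangle}
\y\longmapsto\sum_{\x}\ \sum_{\substack{\psi\in\pi_2(\y,\Theta,\x)\\ \mu(\psi)=0,\ \fs_w(\psi)=\fs}}\#\mathcal M(\psi)\cdot U^{n_w(\psi)}\x,
\end{equation}
where $\Theta$ is the top generator of $(\Sigma,\bg,\bb)$. We quote the following results of Ozsv\'ath and Szab\'o.

\begin{enumerate}
\item[(F1)] If $Z=Z_1\cup Z_2$ is a composite along a rational homology sphere, then $F_{Z,\fs}=F_{Z_2,\fs|Z_2}\circ F_{Z_1,\fs|Z_1}$ \cite[Theorem 3.4]{OStri}.

\item[(F2)] The map $F_{Z,\fs}$ has degree $\deg(Z,\fs)=\frac14\big(c_1(\fs)^2-2\chi(Z)-3\sigma(Z)\big)$. For a $2$-handle, each $\psi\in\pi_2(\y,\Theta,\x)$ with $\mu(\psi)=0$ satisfies
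$$\gr_w(\x)-2n_w(\psi)-\gr_w(\y)=\deg(Z,\fs_w(\psi))$$
\cite[Theorem 7.1 and its proof]{OStri}.

\item[(F3)] If $Z$ is a cobordism from $S^3$ to $S^3$ with $b_1(Z)=b_2^+(Z)=0$, then for every $\fs$ the induced map on $HF^\infty$ is an isomorphism. In particular, $F_{Z,\fs}(1)\neq0$ \cite[proof of Theorem 9.1]{OSd}.

\item[(F4)] For a triply periodic domain $P$ with homology class $H(P)$,
$$\langle c_1(\fs_w(\psi)),H(P)\rangle=\widehat\chi(P)+\#(\partial P)+2\sigma(\psi,P)-2n_w(P)$$
\cite[Proposition 6.3]{OStri}. The first three terms involve the Euler measure, the number of boundary components and the dual spider number. We use only that they are independent of the basepoint.
\end{enumerate}

\section{Lower bounds}\label{sec:lower}

\subsection{Disks in negative-definite manifolds}
We begin with the last handle.

\begin{lemma}\label{lem:handle}
Let $k>0$, and let $X$ be the cobordism from $S^3_k(K)$ to $S^3$ given by one $2$-handle with belt circle $K$, so that $H_2(X)\cong\Z$ has intersection form $(-k)$. There is a generator $S$ of $H_2(X)$ such that, for every spin$^c$ structure $\ft$ on $X$,
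$$
\operatorname{Im}F_{X,\ft}\subset U^{V_j(K)}\,\F[U],\qquad\text{where }\ j=\tfrac12\big(k-\langle c_1(\ft),S\rangle\big).
$$
\end{lemma}

\begin{proof}
Take the usual admissible triple $(\Sigma,\ba,\bg,\bb)$ for $X$. Here $\beta_g$ is a meridian of $K$, the curve $\gamma_g$ is the $k$-framed longitude and meets $\beta_g$ once, and $\gamma_i$ is a small translate of $\beta_i$ for $i<g$. Put $w$ and $z$ at the ends of a short arc that crosses $\beta_g$ once and misses all other curves, so that $(\Sigma,\ba,\bb,w,z)$ represents $K$. The triple represents $X$ with either basepoint. The two basepoints lie in the same region of $(\Sigma,\ba,\bg)$ and in the same region of $(\Sigma,\bg,\bb)$. Hence they give the same grading on $(\Sigma,\ba,\bg)$ and the same generator $\Theta$.

A generator $S$ of $H_2(X)$ is represented by a triply periodic domain $P$ whose boundary contains $\gamma_g$ with multiplicity $\pm1$, and hence $\beta_g$ with multiplicity $\pm k$. Fix the sign of $S$ by requiring $n_z(P)-n_w(P)=k$.

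Put $c=\langle c_1(\ft),S\rangle$, and let $\psi\in\pi_2(\y,\Theta,\x)$ satisfy $\mu(\psi)=0$ and $\fs_w(\psi)=\ft$. By (F4), we have $\langle c_1(\fs_z(\psi)),S\rangle=c-2k$. Since $\chi(X)=1$ and $\sigma(X)=-1$, applying (F2) at each basepoint gives
\begin{align*}
\gr_w(\x)-2n_w(\psi)-\gr(\y)&=\frac14-\frac{c^2}{4k},\\
\gr_z(\x)-2n_z(\psi)-\gr(\y)&=\frac14-\frac{(c-2k)^2}{4k}.
\end{align*}
The first right-hand side minus the second is $k-c=2j$. Therefore
\begin{equation}\label{eq:key}
A(\x)-n_w(\psi)=j-n_z(\psi).
\end{equation}
If $\psi$ has a holomorphic representative, then $n_z(\psi)\ge0$, and so $U^{n_w(\psi)}\x\in A_j^-$. Thus the chain map \eqref{eq:triangle} takes values in $A_j^-$, and \eqref{eq:V} gives the claim.
\end{proof}

\begin{mainagain}
Let $D\subset W^\circ$ be a disk of class $(a_1,\dots,a_n)$ with boundary $K$, and put $k=\sum a_i^2$. For all odd integers $\lambda_1,\dots,\lambda_n$, we have $\sum\lambda_i^2-n\ge8V_j(K)$, where $j=\frac12(k-\sum\lambda_ia_i)$.
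\end{mainagain}

\begin{proof}
Blowing up a point of $D$ and taking $a_{n+1}=\lambda_{n+1}=1$ changes neither $j$ nor $\sum\lambda_i^2-n$. So we may assume $k>0$.

The union of a collar of $\partial W^\circ$ and a tubular neighborhood of $D$ is a $2$-handle cobordism with cocore $D$ and intersection form $(-k)$. It is the cobordism $X$ of Lemma \ref{lem:handle}, and $S=\pm[D]$ in $H_2(W)$. Remove from $W^\circ$ a ball disjoint from $X$. The result is a cobordism $Z$ from $S^3$ to $S^3$ that ends with $X$.

Since the $\lambda_i$ are odd, there is a spin$^c$ structure $\fs$ on $Z$ with $\langle c_1(\fs),e_i\rangle=\lambda_i$. After conjugating $\fs$ if necessary, we have $\langle c_1(\fs),S\rangle=\sum\lambda_ia_i$. By (F2) and (F3), the element $F_{Z,\fs}(1)\in\F[U]$ is non-zero and has degree $\frac14(n-\sum\lambda_i^2)$. That is,
$$
F_{Z,\fs}(1)=U^{(\sum\lambda_i^2-n)/8}.
$$
By (F1), this element lies in the image of $F_{X,\fs|X}$. By Lemma \ref{lem:handle}, it is divisible by $U^{V_j(K)}$.
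\end{proof}

\subsection{Floer thin knots}
A knot $K$ is {\em Floer thin} if $A-\gr_w$ is constant on $\widehat{HFK}(K)$. The constant is then $\tau(K)$, because the definition of $\tau$ forces $\widehat{HFK}(K)$ to be non-zero in bigrading $(\gr_w,A)=(0,\tau(K))$.

\begin{lemma}\label{lem:thin}
If $K$ is Floer thin, then $\tau(K)\le 2V_s(K)+s$ for every $s\in\Z$.
\end{lemma}

\begin{proof}
Filter $A_s^-$ by giving $U^i\x$ the level $A(\x)-2i$. A disk $\phi$ counted in the differential lowers the level by $n_w(\phi)+n_z(\phi)$. So the homology of the associated graded complex is the sum of the groups $U^i\,\widehat{HFK}(K,r)$ over $i\ge0$ and $r-i\le s$. Such a group lies in degree $r-\tau(K)-2i\le s-\tau(K)$. As $A_s^-$ is finite-dimensional in each degree, $H_*(A_s^-)$ vanishes above degree $s-\tau(K)$. By \eqref{eq:V}, it is non-zero in degree $-2V_s(K)$.
\end{proof}

\begin{thinagain}
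Every Floer thin knot $K$ satisfies $sd_+(K)\ge 4\tau(K)$. Moreover, $sd_+(T_{2,2m+1})=4m$ for all $m\ge0$.
\end{thinagain}

\begin{proof}
Let $K$ bound a disk of class $(a_1,\dots,a_n)$ and self-intersection $-k$ in $(\CPbar{n})^\circ$. Choose odd integers $\lambda_i$ with $|\lambda_i-a_i|\le1$. With $j$ as in Theorem \ref{thm:main}, that theorem and Lemma \ref{lem:thin} give
$$
4\tau(K)\le 8V_j(K)+4j\le\sum_{i=1}^n\big(\lambda_i^2-1+2a_i^2-2\lambda_ia_i\big)
=k+\sum_{i=1}^n\big((\lambda_i-a_i)^2-1\big)\le k.
$$

The knot $T_{2,2m+1}$ is alternating with signature $-2m$, so it is Floer thin with $\tau=m$ \cite{OSalt,OStau}. It remains to exhibit a disk with $k=4m$, and we use the standard one. View the unknot as the closed $2$-braid $T_{2,1}$, bounding a disk in $B^4$. Attach $(-1)$-framed $2$-handles along $m$ unlinked parallel copies of the braid axis. This produces $(\CPbar{m})^\circ$, and the identification of the new boundary with $S^3$ adds $m$ positive full twists to the braid. The disk now has boundary $T_{2,2m+1}$. Each attaching circle links the braid twice, so the disk has class $(2,\dots,2)$ and $k=4m$.
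\end{proof}

\begin{thebibliography}{99}

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem{MMP} C. Manolescu, M. Marengon and L. Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, arXiv:2012.12270.

\bibitem{MP} C. Manolescu and L. Piccirillo, \emph{From zero surgeries to candidates for exotic definite $4$-manifolds}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem{Nak} K. Nakamura, \emph{Trace embeddings from zero surgery homeomorphisms}, J. Topol. \textbf{16} (2023).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

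\bibitem{OSalt} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013), 377--409.

\bibitem{Qin} Q. Qin, \emph{Slicing degree of knots}, arXiv:2404.15991.

\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Sato} K. Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, arXiv:1706.02820.

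\bibitem{Zem} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019); arXiv:1701.03454.

\end{thebibliography}
\end{document}
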